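\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\er}{{\mathfrak r}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ov}{\overline}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\GR}[2]{{\mathsf{#1}}_{#2}}
\DeclareMathOperator{\rk}{rk}
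\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Def}{def}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Nilpotent subspaces of small defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\co$ be a nilpotent orbit in a complex semisimple Lie algebra $\g$. Panyushev and Yakimova showed that $\dim V\le\frac12\dim\co$ for every linear subspace $V\subset\ov\co$, and they described the Borel-stable subspaces attaining this bound. We prove a structure theorem for arbitrary subspaces. If $\dim V=\frac12\dim\co-c$, then $V\subset V'\oplus\p^{nil}\subset\ov\co$, where $\p$ is a parabolic subalgebra and $V'$ lies in a semisimple ideal of rank at most $8c^2$ of a Levi subalgebra of $\p$. In particular, every subspace attaining the bound is the nilradical of a polarisation. We then classify the orbits for which the largest subspace of $\ov\co$ meeting $\co$ misses the bound by one, and we lower the bound for many other orbits. This gives a negative answer to a question of Panyushev and Yakimova.
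\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Throughout, $G$ is a connected semisimple algebraic group over $\BC$, $\g$ is its Lie algebra, and $\fN\subset\g$ is the nilpotent cone. Let $B$ be a Borel subgroup and $\ut$ the nilradical of its Lie algebra. As in \cite{PY}, linear subspaces of $\fN$ are called {\it nilpotent}, and such a subspace $V$ is {\it associated\/} with the unique orbit $\co$ for which $V\cap\co$ is dense in $V$. We call
\[
\delta(V)=\tfrac12\dim\co-\dim V
\]
the {\it defect\/} of $V$. Write $d_\co$ for the largest dimension of a subspace of $\ov\co$, and $\bar d_\co$ for the largest dimension of a subspace associated with $\co$.

Panyushev and Yakimova \cite[Theorem 2.2]{PY} proved that $d_\co\le\frac12\dim\co$, with equality exactly for the Richardson orbits. For $\mathfrak{sl}_n$, the bound goes back to Gerstenhaber \cite{G4}. They also proved that a {\it $B$-stable\/} subspace of $\ov\co$ of dimension $\frac12\dim\co$ is the nilradical of a polarisation of $\co$. Their method replaces a subspace by a $B$-stable limit, and so it does not describe the subspace itself. For $\ov\co=\fN$, Draisma, Kraft and Kuttler \cite{DKK} showed that every subspace of the largest dimension is conjugate to $\ut$, which extends \cite{G1}.

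In this article, we treat all orbits and all subspaces, including those below the bound. Our main result (Theorem~\ref{thm:main}) is that if $V\subset\ov\co$ and $\dim V=\frac12\dim\co-c$, then there are a parabolic subalgebra $\p=\el\oplus\p^{nil}$, a semisimple ideal $\ka$ of $\el$, and a subspace $V'\subset\ka$ such that
\[
V\subset V'\oplus\p^{nil}\subset\ov\co\qquad\text{and}\qquad \rk\ka\le 8c^2 .
\]
The estimate depends neither on $\g$ nor on $\co$. The case $c=0$ removes $B$-stability from the theorem of \cite{PY} and contains the theorem of \cite{DKK} over $\BC$. For $c=1$, we obtain the sharp estimate $\rk\ka\le3$. In general, $8c^2$ cannot be replaced with anything smaller than $3c$; we do not know the optimal function.

This leads to better dimension bounds. We prove that $\bar d_\co=\frac12\dim\co-1$ if and only if $\co$ is not Richardson and is induced from one of four orbits in types $\GR C2$, $\GR B3$, and $\GR G2$ (Theorem~\ref{thm:one}). Thus, in the simply-laced case, $\bar d_\co\le\frac12\dim\co-2$ for all non-Richardson orbits. As a consequence, we compute $\bar d_\co$ for the intermediate orbits in $\GR Dn$ and $\GR En$, which was left open in \cite[Remark 7.2]{PY}. A second bound comes from the centraliser of an element of $\co$ (Theorem~\ref{thm:def}), and we make it explicit for the orthogonal and symplectic algebras. It is asked in \cite[Section 7]{PY} whether $\bar d_\co$ always equals $d_\co$. We show that it does not, and that the difference is unbounded (Corollary~\ref{cl:imd} and Example~\ref{ex:gap}).

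Our starting point is that $V\cap\co$ is isotropic in $\co$. This follows from recent work of Kwon \cite{Kw} on lines in projectivised orbit closures. It identifies $\delta(V)$ with half the generic rank in a linear space of alternating forms. In the language of Pfaffian systems \cite[Chapter II]{EDS}, $V$ is a left-invariant system on $G$, the defect is its Engel half-rank, and the normaliser of $V$ consists of its Cauchy characteristics. For defect one, our use of the Jacobi identity is borrowed from the proof of Bryant's normal form. The main step, Lemma~\ref{lm:cover}, extends that argument to arbitrary defect.

{\bf Notation}. We identify $\g$ with $\g^*$ by the Killing form $(\ ,\ )$, and $U^\perp$ is the orthogonal complement of $U\subset\g$. The centralisers of $x\in\g$ are $G_x$ and $\g_x$. Products and powers of multivectors are exterior products, and $\iota_\xi$ is the contraction with a covector $\xi$. Standard facts on nilpotent orbits are taken from \cite{CM}.

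\section{Preliminaries on orbits and bivectors}

\subsection{Gradings and induction.}\label{subs:ind}
For $x\in\g$, one has $\g_x^\perp=[\g,x]$, and $x\in[\g,x]$ if and only if $x$ is nilpotent. An $\mathfrak{sl}_2$-triple $\{e,h,f\}$ gives a grading $\g=\bigoplus_i\g(i)$ by the eigenvalues of $\mathrm{ad}\,h$. The parabolic subgroup with Lie algebra $\g({\ge}0)$ contains $G_e$, and $[\g(i),e]=\g(i+2)$ for $i\ge-1$.

Let $\p=\el\oplus\p^{nil}$ be a Levi decomposition of a parabolic subalgebra and $\co'\subset\el$ a nilpotent orbit. The orbit $\co$ meeting $\co'+\p^{nil}$ in a dense subset is {\it induced\/} from $\co'$. Induction is transitive, and $\dim\co=\dim\co'+2\dim\p^{nil}$ \cite[7.1]{CM}. If $\co'=\{0\}$, then $\co$ is {\it Richardson\/} and $\p$ is a {\it polarisation\/} of $\co$. Orbits not induced from a proper Levi subalgebra are {\it rigid}. If $V'\subset\el$ is associated with $\co'$, then $V'\oplus\p^{nil}$ is associated with $\co$, and
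\begin{equation}\label{eq:ind}
\delta(V'\oplus\p^{nil})=\delta(V'),
\end{equation}
the right-hand side being computed in $\el$.

The Killing form vanishes on $\fN$, so $V\subset V^\perp$ for every nilpotent subspace $V$. The following consequence is well known.

\begin{lm}\label{lm:par}
If $\p\subset\g$ is a subalgebra and $\p^\perp\subset\fN$, then $\p$ is parabolic and $\p^\perp=\p^{nil}$.
\end{lm}
\begin{proof}
We have $\p^\perp\subset\p$ and $[\p,\p^\perp]\subset\p^\perp$. Hence $\p^\perp$ is a subalgebra consisting of nilpotent elements, and we may assume that $\p^\perp\subset\ut$. Then $\p$ contains the Borel subalgebra $\ut^\perp$.
\end{proof}

\subsection{Bivectors.}
Let $Y$ be a vector space. We view $s\in\Ext^2Y$ as an alternating form on $Y^*$. Its {\it support\/} $\supp s=\{\iota_\xi s\mid\xi\in Y^*\}$ has dimension $\rk s$, and $\rk s\le2k$ if and only if $s^{k+1}=0$. The support of a subspace $\Sigma\subset\Ext^2Y$ is the sum of the supports of its elements. We need three standard facts.
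\begin{itemize}
\item[\sf (a)] If $\phi$ has the largest rank in a linear space of linear maps, then every map in this space sends $\ker\phi$ into $\mathrm{im}\,\phi$, cf.~\cite{Fl}. In particular, if $s$ has the largest rank in $\Sigma$, then all forms in $\Sigma$ restrict to zero on $\ker s$, that is, $\Sigma\subset(\supp s)\wedge Y$.
\item[\sf (b)] If $\rk s=2k$ and $Y=\supp s\oplus Z$, then the annihilator of $\supp s$ in $\Ext Y$ is $s^k\wedge\Ext Z$.
\item[\sf (c)] If all elements of $\Sigma$ have rank at most $2$, then $\dim\supp\Sigma\le3$ or $\Sigma\subset w\wedge Y$ for some $w\in Y$.
\end{itemize}

\subsection{The forms attached to a subspace.}
Define $\partial:\g\to\Ext^2\g$ by $\partial x(u,v)=(x,[u,v])$. It extends to an odd derivation of $\Ext\g$, and the Jacobi identity says that $\partial^2=0$. Note that $\ker\partial x=\g_x$, so $\rk\partial x=\dim G{\cdot}x$.

For a subspace $U\subset\g$ and $x\in U$, let $\tau_U(x)$ be the image of $\partial x$ in $\Ext^2(\g/U)$. This is the restriction of the form $\partial x$ to $U^\perp$. Set
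\[
\rho(U)=\tfrac12\max_{x\in U}\rk\tau_U(x),\qquad \cK_x(U)=\{u\in\g\mid[u,x]\in U\}.
\]
Then $\cK_x(U)$ is the orthogonal complement of $U^\perp$ with respect to $\partial x$. Therefore $\ker\tau_U(x)=U^\perp\cap\cK_x(U)$.

\begin{lm}\label{lm:ineq}
For $x\in U$, we have $\dim G{\cdot}x\le2\dim U+\rk\tau_U(x)$. Equality holds if and only if $\cK_x(U)\subset U^\perp$, and in that case $x$ is nilpotent.
\end{lm}
\begin{proof}
Since $\dim\cK_x(U)=\dim U+\dim(U^\perp\cap\g_x)$, we get
\[
\rk\tau_U(x)\ge\dim U^\perp-\dim\cK_x(U)\ge\dim\g-2\dim U-\dim\g_x .
\]
The first inequality is an equality exactly when $\cK_x(U)\subset U^\perp$. In that case $\g_x\subset U^\perp$, so the second one is also an equality, and $x\in U\subset\g_x^\perp=[\g,x]$.
\end{proof}

\section{Subspaces of defect zero}

\noindent
In this section, we show that $\delta(V)=\rho(V)$ and settle the equality case. The next proposition says that $V\cap\co$ is isotropic in $\co$. It is a consequence of the integrality theorems of Kwon \cite[Section 3]{Kw}. We include a short proof, which uses the Jacobson--Morozov parabolic, as his does.

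\begin{prop}\label{prop:iso}
If\/ $V$ is associated with $\co$ and $x\in V\cap\co$, then $\cK_x(V)\subset V^\perp$.
\end{prop}
\begin{proof}
Assume that $\co\ne\{0\}$. The set $V\cap\co$ is open in $V$, so $V\subset T_x\co=[\g,x]$. As $(x,\g_x)=0$, the rule $\vartheta_x([u,x])=(x,u)$ defines a $G$-invariant $1$-form $\vartheta$ on $\co$. Cartan's formula for the Lie derivative along the vector field $x\mapsto[u,x]$ gives
\[
d\vartheta_x([u,x],y)=-(u,y)\qquad(y\in T_x\co).
\]
It is therefore enough to show that $\vartheta$ restricts to zero on $V\cap\co$.

Let $P$ be the parabolic subgroup with Lie algebra $\g({\ge}0)$ for some $e\in\co$, and define $\pi:\co\to G/P$ by $\pi(g{\cdot}e)=gP$. We regard $T^*(G/P)$ as the subbundle of $G/P\times\g$ with fibres $g{\cdot}\g({\ge}1)$. Every $x'\in\co$ lies in the fibre over $\pi(x')$.

For $y\in V$, the rational map $t\mapsto\pi(x+ty)$ extends to a morphism $\varphi:\BP^1\to G/P$. Then $t\mapsto x+ty$ is a section of $\varphi^*T^*(G/P)$ that is regular on $\BC$ and has at most a simple pole at $\infty$. Its image in $T^*\BP^1$ is a $1$-form with at most one simple pole, hence is zero. If $y=[u,x]$, then the value of this form on $d/dt$ at $t=0$ is $(x,u)=\vartheta_x(y)$.
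\end{proof}

\begin{cl}\label{cl:crit}
Let $U\subset\g$ be any subspace meeting a nilpotent orbit $\co$. Then
\[
\dim U+\rho(U)\ge\tfrac12\dim\co,
\]
with equality if and only if $U\subset\ov\co$. In particular, $\delta(V)=\rho(V)$ for every nilpotent subspace $V$.
\end{cl}
\begin{proof}
The inequality follows from Lemma~\ref{lm:ineq}. If $U\subset\ov\co$, then that lemma and Proposition~\ref{prop:iso} give $\rk\tau_U(x)=\dim\co-2\dim U$ on the dense subset $U\cap\co$.

Conversely, suppose that equality holds. The points $y\in U$ with $\dim G{\cdot}y\ge\dim\co$ form a dense open subset. For them, Lemma~\ref{lm:ineq} shows that $\dim G{\cdot}y=\dim\co$ and $y\in\fN$. Thus $U$ is associated with a nilpotent orbit of the same dimension as $\co$ whose closure meets $\co$. This orbit is $\co$.
\end{proof}

\begin{thm}\label{thm:zero}
Any subspace $V\subset\ov\co$ of dimension $\frac12\dim\co$ is the nilradical of a polarisation of $\co$.
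\end{thm}
\begin{proof}
Since defects are non-negative, $V$ is associated with $\co$, and $\rho(V)=0$. This means that $(V,[V^\perp,V^\perp])=0$, that is, $V^\perp$ is a subalgebra. Now apply Lemma~\ref{lm:par}.
\end{proof}

\section{Maximal subspaces and their normalisers}

\begin{df}
A subspace associated with $\co$ is {\it maximal\/} if it is not contained in a larger subspace of $\ov\co$.
\end{df}
\noindent
Let $V$ be associated with $\co$, and let $\es$ be its normaliser in $\g$. Put $Y=\g/V$ and $\Sigma=\tau_V(V)\subset\Ext^2Y$. We have $\es=\bigcap_{x\in V}\cK_x(V)$. By Proposition~\ref{prop:iso}, $\es$ lies in $V^\perp$, and so it is the common kernel of the forms in $\Sigma$. Hence
\begin{equation}\label{eq:supp}
\dim(V^\perp/\es)=\dim\supp\Sigma .
\end{equation}
Our aim is to bound this number when $V$ is maximal. Call a pair of subspaces $A\subset F$ of $Y$ a {\it cover\/} if $\Sigma\subset A\wedge Y+\Ext^2F$.

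\begin{lm}\label{lm:cover}
Let $V$ be maximal of defect $\delta$, and let $(A,F)$ be a cover with $a=\dim A\ge1$. Then there is a cover $(A',F')$ with $\dim A'=a-1$ and
\[
\dim F'-\dim F\le\begin{cases}\delta,&\text{if } a>\delta,\\ 6\delta,&\text{if } a\le\delta.\end{cases}
\]
\end{lm}
\begin{proof}
Identify $Y$ with a complement of $V$ in $\g$ and write $Y=A\oplus C$. Put $U=V\oplus A$ and $F_0=F\cap C$, and choose a basis $z_1,\dots,z_a$ of $A$. There are linear maps $\sigma=\tau_U:U\to\Ext^2C$ and $\psi_i:U\to C$ such that
\[
\partial x\equiv\sigma(x)+\sum_i z_i\wedge\psi_i(x)\pmod{V\wedge C+\Ext^2U}\qquad(x\in U).
\]
Since $(A,F)$ is a cover, $\sigma(V)\subset\Ext^2F_0$.

Let $D$ be the odd derivation of $\Ext C$ obtained by applying $\partial$ and reducing modulo the ideal generated by $U$. Reducing the identity $\partial^2x=0$ modulo this ideal, we get
\begin{equation}\label{eq:jac}
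D\sigma(x)+\gamma(x)\in\sigma(V)\wedge C\quad(x\in U),\qquad\text{where}\quad\gamma(x)=\sum_i\sigma(z_i)\wedge\psi_i(x).
\end{equation}

For $0\ne\alpha\in A^*$, put $\psi_\alpha=\sum_i\alpha(z_i)\psi_i$. Then $(\ker\alpha,\,F+\psi_\alpha(V))$ is a cover. So we need an $\alpha$ for which $\psi_\alpha(V)$ has small dimension modulo $F_0$. For $x\in V$, let $\phi_x:A^*\to C/F_0$ send $\alpha$ to the class of $\psi_\alpha(x)$, and let $r$ be the largest rank of these maps. The annihilator of $F$ in $Y^*$ is isotropic for $\tau_V(x)$, and its pairing with $A^*$ under this form has rank $\rk\phi_x$. Hence $r\le\rho(V)=\delta$.

\textbullet\quad Suppose that $r<a$; this is always so if $a>\delta$. Take $x$ with $\rk\phi_x=r$ and $0\ne\alpha\in\ker\phi_x$. By {\sf (a)}, the image of $\psi_\alpha(V)$ in $C/F_0$ lies in $\mathrm{im}\,\phi_x$, so it has dimension at most $\delta$. (This is the usual argument for locally linearly dependent operators, cf.~\cite{BS}.)

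\textbullet\quad Suppose that $r=a$. Let $2k$ be the largest rank in $\sigma(V)$. Call $x\in V$ {\it generic\/} if $x\in\co$, $\rk\sigma(x)=2k$, and $\psi_1(x),\dots,\psi_a(x)$ are independent modulo $F_0$. For such $x$, the rank of $\tau_V(x)$ is $2(a+k)$. Thus $a+k=\delta$ and $\dim U+k=\frac12\dim\co$. We proceed in three steps.

{\sl Step 1: an identity on $V$}. By maximality, $U\not\subset\ov\co$. Hence $\rho(U)>k$ by Corollary~\ref{cl:crit}, and $\sigma(x+z)^{k+1}$ does not vanish for all $x\in V$, $z\in A$. Let $j$ be the least integer such that $\sigma(x)^{k+1-j}\sigma(z)^j$ is not identically zero on $V\times A$. Then $1\le j\le k+1$. Polarising the identities for the smaller exponents, we see that
\begin{itemize}
\item[$(*)$] a product of $k+1$ elements of $\sigma(U)$ is zero if at least $k+2-j$ of them lie in $\sigma(V)$.
\end{itemize}
Fix $z\in A$ and a generic $x_0\in V$ with $\sigma(x_0)^{k+1-j}\sigma(z)^j\ne0$. For $x\in V$, put
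\[
\zeta(x)=\sigma(x)^{k+1-j}\sigma(z)^{j-1}.
\]
By $(*)$, $\sigma(x)^{k+2-j}\sigma(z)^{j-1}=0$. Apply $D$ to this equality. We have $D\sigma(z)\in\sigma(U)\wedge C$ by \eqref{eq:jac}, so the terms containing $D\sigma(z)$ vanish by $(*)$. What remains is $\zeta(x)\wedge D\sigma(x)=0$. Also, $\zeta(x)\wedge\sigma(V)=0$ by $(*)$. Now \eqref{eq:jac} yields
\begin{equation}\label{eq:key}
\zeta(x)\wedge\gamma(x)=0\qquad\text{for all }x\in V.
\end{equation}

{\sl Step 2: the choice of $\alpha$}. Put $s=\sigma(x_0)$ and $\eta_i=\zeta(x_0)\wedge\sigma(z_i)\in\Ext^{2k+2}C$. Not all $\eta_i$ are zero, because $z$ is a combination of the $z_i$. Contract the equality
\[
s^{k+2-j}\sigma(z)^{j-1}\sigma(z_i)=0
\]
with $\xi\in C^*$. The terms in which $\iota_\xi$ falls on $\sigma(z)$ or $\sigma(z_i)$ vanish by $(*)$. Hence $\iota_\xi s\wedge\eta_i=0$ for all $\xi$.

As $x_0$ is generic, we can write $C=\supp s\oplus Z$ with all $\psi_i(x_0)\in Z$. By {\sf (b)}, $\eta_i=s^k\wedge\beta_i$ with $\beta_i\in\Ext^2Z$. Choose $\xi_1,\xi_2\in C^*$ vanishing on $\supp s$ such that some $\beta_i(\xi_1,\xi_2)$ is nonzero. Let $\xi_3,\dots,\xi_{2k+2}$ be a basis of the annihilator of $Z$. Write $\iota_l=\iota_{\xi_l}$ and $\iota=\iota_1\cdots\iota_{2k+2}$. Then $\alpha(z_i)=\iota\eta_i$ defines a nonzero $\alpha\in A^*$.

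{\sl Step 3: the estimate}. Differentiating \eqref{eq:key} at $x_0$ in the direction $y\in V$, we obtain
\[
\sum_i\eta_i\wedge\psi_i(y)+\zeta'\wedge\gamma(x_0)=0 .
\]
Here $\zeta'=(k+1-j)\,s^{k-j}\sigma(y)\sigma(z)^{j-1}$, which is read as $0$ if $j=k+1$. Apply $\iota$ and use the Leibniz rule.

Since $\eta_i=s^k\wedge\beta_i$, the first sum gives $\psi_\alpha(y)$ plus a combination of elements of $\supp s\subset F_0$ and the vectors $\iota_1\beta_i$, $\iota_2\beta_i$. The second term gives a combination of the vectors $\iota_ls$, $\iota_l\sigma(y)$, $\iota_l\sigma(z)$, and $\iota_l\iota_m\gamma(x_0)$. Those of the first two kinds lie in $F_0$. If $l,m\ge3$, then $\xi_l$ and $\xi_m$ vanish on every $\psi_i(x_0)$, so $\iota_l\iota_m\gamma(x_0)$ is a combination of the $\psi_i(x_0)$.

Thus, modulo $F_0$, the vector $\psi_\alpha(y)$ lies in the span of
\[
\iota_1\beta_i,\ \ \iota_2\beta_i,\ \ \psi_i(x_0)\ \ (i\le a);\qquad
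\iota_l\sigma(z)\ \ (l\le2k+2);\qquad
\iota_l\iota_m\gamma(x_0)\ \ (l\le2,\ l<m).
\]
These vectors do not depend on $y$. Their number is $3a+(2k+2)+(4k+1)\le6(a+k)=6\delta$.
\end{proof}

\begin{prop}\label{prop:norm}
If\/ $V$ is maximal of defect $\delta$, then $\dim(V^\perp/\es)\le8\delta^2$. If $\delta=1$, then $\dim(V^\perp/\es)\le3$.
\end{prop}
\begin{proof}
By \eqref{eq:supp}, we have to estimate $\dim\supp\Sigma$. The largest rank in $\Sigma$ is $2\delta$, so the case $\delta=0$ is clear.

Let $\delta\ge2$, and take $s\in\Sigma$ of rank $2\delta$. By {\sf (a)}, the pair $(\supp s,\supp s)$ is a cover. Applying Lemma~\ref{lm:cover} $2\delta$ times, we reach a cover $(0,F)$ with
\[
\dim F\le2\delta+\delta\cdot\delta+\delta\cdot6\delta\le8\delta^2 ,
\]
and $\supp\Sigma\subset F$.

Let $\delta=1$. By {\sf (c)}, we may assume that $\Sigma\subset A\wedge Y$ for a line $A=\BC z_1$. In the notation of the previous proof, $\sigma(V)=0$, and \eqref{eq:jac} gives $\sigma(z_1)\wedge\psi_1(V)=0$. If $\sigma(z_1)=0$, then $\rho(U)=0$, and $U\subset\ov\co$ by Corollary~\ref{cl:crit}. This contradicts maximality. So $\sigma(z_1)\ne0$, which forces $\dim\psi_1(V)\le2$. It remains to note that $\supp\Sigma\subset A+\psi_1(V)$.
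\end{proof}

\begin{ex}\label{ex:Dn}
The quadratic growth in Proposition~\ref{prop:norm} is unavoidable. The minimal orbit in $\so_{2n}=\Ext^2\BC^{2n}$, $n\ge4$, has dimension $4n-6$ and consists of the bivectors of rank $2$ with isotropic support. Let $L\subset\BC^{2n}$ be a maximal isotropic subspace and $0\ne w\in L$. Then $V=w\wedge L$ has dimension $n-1$ and defect $\delta=n-2$, and it is maximal by {\sf (c)}. Its normaliser is the stabiliser of the flag $\BC w\subset L$, which has codimension $\binom n2+n-1$. Hence $\dim(V^\perp/\es)=\binom{\delta+2}{2}$.
\end{ex}

\section{The structure theorem}

\noindent
We now turn the bound on the normaliser into a bound on the rank.

\begin{prop}\label{prop:rank}
Let $V$ be a nilpotent subspace with normaliser $\es$. The subalgebra $\p$ generated by $V^\perp$ is parabolic. If $\el$ is a Levi subalgebra of $\p$, then $V=V'\oplus\p^{nil}$ with $V'=V\cap\el$. The ideal $\ka$ of $\el$ generated by $V'$ is semisimple, and
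\[
\rk\ka\le\dim(V^\perp/\es).
\]
\end{prop}
\begin{proof}
Since $\p^\perp\subset V$, Lemma~\ref{lm:par} shows that $\p$ is parabolic and $\p^{nil}\subset V\subset V^\perp\subset\p$. Thus $V=V'\oplus\p^{nil}$. The nilpotent subspace $V'$ lies in $[\el,\el]$, so $\ka$ is semisimple.

Let $\ka'$ be the complementary ideal of $\el$. The ideal $\ka'\oplus\p^{nil}$ of $\p$ is contained in $\es\subset V^\perp$. Put $H=V^\perp\cap\ka$ and $\es'=\es\cap\ka$. Then $H$ is the orthogonal complement of $V'$ in $\ka$, it generates $\ka$, and $E=H/\es'$ is isomorphic to $V^\perp/\es$. Let $K\subset G$ be the connected subgroup with Lie algebra $\ka$, and $S$ the identity component of the normaliser of $V'$ in $K$. Its Lie algebra is $\es'$. Let $T_0$ be a maximal torus of $S$, with Lie algebra $\te_0$. The assertion follows by adding the inequalities
\[
\text{\sf (i)}\ \ \dim\te_0\le\dim E-\dim E^{T_0},\qquad\quad
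\text{\sf (ii)}\ \ \rk\ka-\dim\te_0\le\dim E^{T_0}.
\]

(i) It suffices to show that $\te_0$ acts faithfully on $E$. Suppose that $t\in\te_0$ acts trivially, and let $\ka_t$ be its centraliser in $\ka$. Put $H_1=H$ and $H_{i+1}=H_i+[H,H_i]$. These spaces contain $\es'$, are $\es'$-stable, and exhaust $\ka$. As $t$ is semisimple, $H=\es'+(H\cap\ka_t)$. If $H_i=\es'+(H_i\cap\ka_t)$, then
\[
[H,H_i]\subset[\es',H_i]+[H,\es']+[\ka_t,\ka_t]\subset H_i+\ka_t=\es'+\ka_t .
\]
By induction, $\ka=\es'+\ka_t$, whence $[t,\ka]\subset\es'$. The subalgebra $\mathfrak i$ generated by $[t,\ka]$ is normalised by $[t,\ka]$ and by $\ka_t$. So it is an ideal of $\ka$ contained in $\es'\subset H$. Its orthogonal complement in $\ka$ is an ideal containing $V'$, hence equals $\ka$. Therefore $\mathfrak i=0$ and $t=0$.

(ii) The centraliser of $T_0$ in $S$ is the product of $T_0$ and a connected unipotent group. Choose a Borel subgroup of $K$ containing this centraliser, and in it a maximal torus $T\supset T_0$. Let $\mathfrak a$ be the orthogonal complement of $\te_0$ in $\te=\mathrm{Lie}\,T$. The Lie algebra of the unipotent factor is orthogonal to $\te$, and so are the nonzero $T_0$-weight spaces of $\es'$. Thus $(\mathfrak a,\es')=0$, and the Killing form defines a map $\mathfrak a\to(E^*)^{T_0}$. Its kernel is $\mathfrak a\cap V'$. This is zero, since $\mathfrak a$ consists of semisimple elements.
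\end{proof}

\begin{thm}\label{thm:main}
Let $\co\subset\g$ be a nilpotent orbit and $V\subset\ov\co$ a subspace of dimension $\frac12\dim\co-c$. Then there are a parabolic subalgebra $\p=\el\oplus\p^{nil}$, a semisimple ideal $\ka$ of $\el$, and a subspace $V'\subset\ka$ such that
\begin{itemize}
\item[\sf (i)] $V\subset V'\oplus\p^{nil}\subset\ov\co$;
\item[\sf (ii)] $\rk\ka\le8c^2$, and $\rk\ka\le3$ if $c=1$.
\end{itemize}
\end{thm}
\begin{proof}
Choose a subspace $\tilde V$ of the largest dimension with $V\subset\tilde V\subset\ov\co$. It is associated with an orbit in $\ov\co$, so it is maximal and $\delta(\tilde V)\le c$. Apply Propositions~\ref{prop:norm} and~\ref{prop:rank} to $\tilde V$.
\end{proof}

For the principal orbit, this gives a stability version of the theorems of \cite{G1,DKK}.

\begin{cl}
A nilpotent subspace of dimension $\dim\ut-c$ lies in a parabolic subalgebra whose Levi subalgebra has semisimple rank at most $8c^2$. In particular, a space of nilpotent $n\times n$ matrices of dimension $\binom n2-c$ has a block triangular form with diagonal blocks of sizes $n_i$, where $\sum_i(n_i-1)\le8c^2$.
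\end{cl}
\begin{proof}
Take the sum of $\p^{nil}$, $\ka$, and a Borel subalgebra of the ideal of $\el$ complementary to $\ka$.
\end{proof}

\begin{ex}\label{ex:basic}
(1) Each of the following four rigid orbits has an associated subspace of defect one. We call these orbits {\it basic}.
\begin{itemize}
\item The minimal orbit in $\GR C2$, of dimension $4$. Take a line.
\item The minimal orbit in $\GR B3$, of dimension $8$. Take $\Ext^2L$, where $L\subset\BC^7$ is isotropic of dimension $3$.
\item The minimal orbit in $\GR G2$, of dimension $6$. Take the sum of the root spaces for $\theta$ and $\theta-\beta$, where $\theta$ is the highest root and $\beta$ is the long simple root.
\item The orbit of dimension $8$ in $\GR G2$. Take $\g({\ge}2)$, which has dimension $3$.
\end{itemize}

(2) Let $\g=(\so_7)^{\oplus c}$, let $\co$ be the product of the minimal orbits, and let $V=(\Ext^2L)^{\oplus c}$. Then $\delta(V)=c$. As $\co$ is rigid, Theorem~\ref{thm:main}(i) can hold only with $\p=\ka=\g$. So the rank $3c$ does occur, and the theorem is sharp for $c=1$.
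\end{ex}

\section{Orbits that miss the bound by one}

\noindent
By Theorem~\ref{thm:zero}, $\bar d_\co\le\frac12\dim\co-1$ if $\co$ is not Richardson. We determine when equality holds.

\begin{thm}\label{thm:one}
Suppose that $\co$ is not Richardson. If $\co$ is induced from a basic orbit in a simple ideal of a Levi subalgebra (possibly $\g$ itself), then $\bar d_\co=\frac12\dim\co-1$. Otherwise, and in particular if $\g$ is simply-laced, $\bar d_\co\le\frac12\dim\co-2$.
\end{thm}
\begin{proof}
The first assertion follows from \eqref{eq:ind} and Example~\ref{ex:basic}.

Conversely, let $V$ be associated with $\co$ and $\delta(V)=1$. Then $V$ is maximal, since $\co$ is not Richardson. By Theorem~\ref{thm:main} and \eqref{eq:ind}, $V=V'\oplus\p^{nil}$, where $V'$ has defect one in $\ka$ and $\rk\ka\le3$. The orbit of $\ka$ with which $V'$ is associated is induced from a rigid orbit $\co''$ in a Levi subalgebra $\mathfrak m$ of $\ka$. By transitivity, $\co$ is also induced from $\co''$, and so $\co''\ne\{0\}$.

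There are no nonzero rigid orbits in type $\mathsf A$, and $\mathfrak m$ has at most one simple ideal of another type. Hence $\co''$ lies in a simple ideal of type $\GR C2$, $\GR G2$, $\GR B3$, or $\GR C3$. The nonzero rigid orbits in these algebras are the four basic orbits and the minimal orbit in $\mathfrak{sp}_6$. (See \cite[7.3]{CM} for the classical types; the two remaining nonzero orbits in $\GR G2$ are even, hence Richardson.)

In the case of $\mathfrak{sp}_6$, we have $\mathfrak m=\ka$, so $V'$ consists of symmetric tensors of rank at most one. Then $\dim V'=1$ and $\dim\co''=6$, which contradicts $\delta(V')=1$. Thus $\co''$ is basic.
\end{proof}

The {\it intermediate orbit\/} $\co_{imd}$ in $\GR Dn$ ($n\ge4$) or $\GR En$ is the orbit induced from the orbit with partition $(3,2,2,1)$ in a Levi subalgebra of semisimple type $\GR D4$. It is not Richardson. The number $d_\co$ and the largest dimension $d_{\sf max}(\co)$ of a $B$-stable subspace associated with it are computed in \cite[Sections 6.2 and 7]{PY}.

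\begin{cl}\label{cl:imd}
For $\co=\co_{imd}$ in $\GR Dn$ or $\GR En$, we have $\bar d_\co=\frac12\dim\co-2$. Except in type $\GR D4$, this gives $d_{\sf max}(\co)<\bar d_\co<d_\co$.
\end{cl}
\begin{proof}
The upper bound is Theorem~\ref{thm:one}. The parabolic subalgebra of $\so_7$ with Levi subalgebra $\mathfrak{gl}_3$ has a $6$-dimensional nilradical, of generic Jordan type $(3,2,2)$. Inside $\so_8$, this nilradical is associated with the $16$-dimensional orbit $(3,2,2,1)$, so it has defect $2$. The lower bound now follows from \eqref{eq:ind}. For the comparison with the values from \cite{PY}, see Table~\ref{table}.
\end{proof}

\begin{table}[htb]
\begin{tabular}{c|cccc}
Algebra & $\frac12\dim\co$ & $d_{\sf max}(\co)$ & $\bar d_\co$ & $d_\co$\\ \hline
$\GR D4$ & 8 & 5 & 6 & 6\\
$\GR Dn$, $n\ge5$ & $n^2-n-4$ & $n^2-n-7$ & $n^2-n-6$ & $n^2-n-5$\\
$\GR E6$ & 32 & 29 & 30 & 31\\
$\GR E7$ & 59 & 56 & 57 & 58\\
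$\GR E8$ & 116 & 113 & 114 & 115\\ \hline
\end{tabular}\vskip1ex
\caption{Subspaces for the intermediate orbits}\label{table}
\end{table}

\section{A second bound and some problems}

\noindent
In this section, we force large defects by using the centraliser. Let $(M,\omega)$ be a symplectic module over a connected reductive group $R$ with Lie algebra $\er$. Call a subspace $U\subset M$ {\it null\/} if $\omega(U+\er{\cdot}U,U)=0$, and set
\[
\Def M=\tfrac12\dim M-\max\{\dim U\mid U\text{ is null}\}.
\]

\begin{lm}\label{lm:red}
If $I\subset M$ is an isotropic submodule and $I^\omega$ is its $\omega$-orthogonal complement, then $\Def M\ge\Def(I^\omega/I)$.
\end{lm}
\begin{proof}
If $U$ is null, then so is the image of $U\cap I^\omega$ in $I^\omega/I$. The pairing of $U$ with $I$ has rank at most $\dim I-\dim(U\cap I)$. Hence this image has dimension at least $\dim U-\dim I$.
\end{proof}

Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple with $e\in\co$, and let $R$ be the identity component of its centraliser. Then $M=[\g,e]$ is a symplectic $R$-module, with $\omega([u,e],y)=(u,y)$. For $I=\g({\ge}2)$, we have $I^\omega=[\g({\ge}{-1}),e]=\g({\ge}1)$. Thus $\g(1)\simeq I^\omega/I$ is a symplectic $R$-module as well.

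\begin{thm}\label{thm:def}
For every nonzero nilpotent orbit, $\bar d_\co\le\frac12\dim\co-\Def\g(1)$.
\end{thm}
\begin{proof}
Let $V$ be associated with $\co$. We may assume that $e\in V$, so that $V\subset M$. By Lemma~\ref{lm:red}, it suffices to check that $V$ is null (compare \cite[Theorem 1.1]{Kw}).

Take $y,y'\in V$ and $v\in\er$, and write $y'=[u,e]$. Both $u$ and $v$ lie in $\cK_e(V)$. By Proposition~\ref{prop:iso}, $\omega(y',y)=(u,y)=0$ and $\cK_e(V)=\ker\tau_V(e)$. As $\tau_V(e)$ has the largest rank in $\tau_V(V)$, fact {\sf (a)} gives $\omega(y',[v,y])=(y,[u,v])=0$.
\end{proof}

\begin{cl}\label{cl:class}
Let $\g=\so_N$ (resp.\ $\mathfrak{sp}_N$), and let $m_i$ be the multiplicity of $i$ in the partition of $\co$. Then
\[
\bar d_\co\le\tfrac12\dim\co-\sum\lfloor m_i/2\rfloor\lfloor m_j/2\rfloor ,
\]
where the sum is over all $i<j$ with $i$ odd, $j$ even, and $m_i\ge4$ (resp.\ $m_j\ge4$).
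\end{cl}
\begin{proof}
Up to isogeny, $R$ is the product of the special orthogonal and symplectic groups of the multiplicity spaces $M_i=\BC^{m_i}$. The space $M_i$ is orthogonal exactly when $i$ is odd (resp.\ even) \cite[6.1]{CM}. By the Clebsch--Gordan formula, $\g(1)$ is the sum of the modules $M_i\otimes M_j\otimes\BC^i$ over all $i<j$ of different parity.

Replace each factor $Sp_{2p}$ with $(SL_2)^p$ and each factor $SO_m$ with $SO_{2\lfloor m/2\rfloor}$. Null subspaces remain null. Consider a pair $(i,j)$ from the statement, with symplectic multiplicity $2p$ and orthogonal multiplicity $m$, and put $q=\lfloor m/2\rfloor\ge2$. This pair gives $p$ summands $Q=\BC^2\otimes\BC^{2q}\otimes\BC^i$ of $\g(1)$, and the weights of each of them occur nowhere else in $\g(1)$. By the Borel fixed point theorem, some null subspace of the largest dimension is stable under a maximal torus. It is the sum of its intersections with all these summands and with their common $\omega$-orthogonal complement. Hence it suffices to prove that $\Def Q\ge q$.

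The form on $Q$ is the product of the standard form on the simple module $\BC^2\otimes\BC^{2q}$ and a non-degenerate symmetric form on $\BC^i$. As $i$ is odd, a maximal isotropic subspace of $\BC^i$ and Lemma~\ref{lm:red} reduce the claim to $i=1$. A torus-stable null subspace then has the form
\[
U=(v_+\otimes U_+)\oplus(v_-\otimes U_-),
\]
where $v_\pm$ are weight vectors of $\BC^2$. Isotropy of $U$ and the conditions for $\mathfrak{sl}_2$ say that $U_++U_-$ is isotropic. The conditions for $\so_{2q}$ say that $w_+\wedge w_-=0$ for all $w_\pm\in U_\pm$. So either one of $U_\pm$ is zero or both are the same line. Thus $\dim U\le\max(q,2)=q$, as required.
\end{proof}

\begin{ex}\label{ex:gap}
Let $\co\subset\so_{2q+8}$ have partition $(4,4,1^{2q})$ with $q\ge2$. Then $\frac12\dim\co=6q+10$, and Corollary~\ref{cl:class} gives $\bar d_\co\le5q+10$. The orbit $\co$ is induced from the minimal orbit of $\so_{2q+4}$ in the Levi subalgebra $\mathfrak{gl}_2\oplus\so_{2q+4}$. By Example~\ref{ex:Dn} and \eqref{eq:ind}, the bound is attained. In particular, $\co$ is not Richardson, so $d_\co\le6q+9$. On the other hand, $\ov\co$ contains the even, hence Richardson, orbit $(3,3,3,1^{2q-1})$ in codimension $2$. Therefore
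\[
\bar d_\co=5q+10,\qquad d_\co=6q+9,
\]
and the difference $d_\co-\bar d_\co=q-1$ is unbounded.
\end{ex}

{\it\bfseries Open problems:}
\begin{enumerate}
\item Can $8c^2$ be replaced with $3c$ in Theorem~\ref{thm:main}? By Example~\ref{ex:Dn}, this cannot be achieved by improving Proposition~\ref{prop:norm} alone.
\item What are $\bar d_\co$ and $d_\co$ for an arbitrary orbit? For which orbits is Theorem~\ref{thm:def} sharp?
\item If $\co$ is not rigid, is $\bar d_\co$ always attained by a subspace $V'\oplus\p^{nil}$ with $\p\ne\g$?
\end{enumerate}

\end{document}
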